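\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\Ll}{\mathbb L}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathbf 1}
\newcommand{\ud}{\,\mathrm d}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{An Elementary Proof of the Hereditary\\ Hsu-Robbins-Erd\H{o}s Law of Large Numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

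\begin{abstract}
\textsc{Berkes, Karatzas \& Schachermayer} characterized the sequences of random variables with a subsequence whose \textsc{Ces\`aro} means converge completely, along all further subsequences and permutations, to a limit in $\Ll^2$. We give a short, self-contained proof of both halves of their theorem. Sufficiency comes from truncation and a fourth-moment recursion. Necessity comes from \textsc{Baire}'s theorem and an inequality for a finite list of numbers taken in random order. No martingales, limit random measures, or approximating exchangeable sequences are used.
\end{abstract}

\section{Introduction}

Let $f_1,f_2,\cdots$ be independent, integrable functions on a probability space $(\Omega,\F,\P)$, with a common distribution and mean zero. By the strong law of large numbers, their \textsc{Ces\`aro} means tend to zero a.e. \textsc{Hsu \& Robbins} \cite{HR} found that, when $\E(f_1^2)<\infty$, the convergence is even \emph{complete}:
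\begin{equation}\label{complete}
\sum_{N\in\N}\P\bigg(\Big|\sum_{n=1}^N f_n\Big|>\eps N\bigg)<\infty\,,\qquad\forall~\eps>0\,.
\end{equation}
\textsc{Erd\H{o}s} \cite{E1,E2} proved that \eqref{complete}, in turn, forces $\E(f_1^2)<\infty$.

A theorem of \textsc{Koml\'os} \cite{K} frees the strong law from independence and equality of distributions, at the cost of thinning the sequence. Every sequence bounded in $\Ll^1$ has a subsequence which converges a.e.\ in \textsc{Ces\`aro} mean, and does so ``hereditarily'', that is, along each of its own subsequences. The corresponding form of the \textsc{Hsu-Robbins-Erd\H{o}s} theorem was discovered by \textsc{Berkes, Karatzas \& Schachermayer} \cite{BKS}. It is restated below as Theorem \ref{main}, and our purpose is to prove it by elementary means.

\subsection{Preview}

The \emph{sufficiency} part is proved in sections \ref{sec:prop} and \ref{sec:suff}. To handle sums of $N$ terms we truncate at height $N$, and discard the event on which the limiting second moment exceeds $N$. What remains has a small fourth moment along a subsequence that depends on $N$. A diagonal choice then serves all $N$ at once.

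The \emph{necessity} part is proved in section \ref{sec:nec}. A category argument makes the hypothesis uniform. We may then average it over the signs and the order of finitely many differences $f_i-f_j$, and apply at each point of $\Omega$ an inequality about real numbers. That inequality is established in the Appendix (section \ref{sec:app}).

Beyond basic integration theory, the proof takes for granted only the weak sequential compactness of balls in $\Ll^2$ and the \textsc{Baire} category theorem.

\subsection{Additional Aspects}

The only earlier proof known to us is that of \cite{BKS}. For sufficiency, it splits off a part with uniformly integrable squares, reduces to simple martingale differences, and settles the case of a bounded limiting second moment. It then reaches the general case through a \textsc{Wasserstein} version of the exchangeable approximation of \textsc{Aldous} \cite{A} and \textsc{Berkes-P\'eter} \cite{BP}, combined with the \textsc{Fuk-Nagaev} inequality. For necessity, it uses stable convergence, the limit exchangeable sequence, and a quantitative form of \textsc{Erd\H{o}s}'s theorem. Limit exchangeable sequences also underlie the subsequent works \cite{BKS2,BST}.

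None of these tools is needed here. In particular, approximation by exchangeable sequences, regarded in \cite{BKS} as indispensable for sufficiency, can be avoided. Symmetry enters only in the necessity part, through an average over the orderings of a finite set.

Several of our devices are classical. Fourth moments in the strong law go back to \textsc{Cantelli}, and are combined with truncation in \cite{E1}. Choosing each new term almost orthogonal to finitely many functions of the earlier ones is the method of \textsc{Banach-Saks} \cite{BS}. Weak limits of truncations are central to \cite{K}. Our use of category imitates the proof of the uniform boundedness principle. The small-ball estimate in Step 2 is due to \textsc{Paley-Zygmund} \cite{PZ}, and the convex function in \eqref{huber} to \textsc{Huber} \cite{H}. Finally, Lemma \ref{perm} is a finite-population relative of the lower bounds of \textsc{Erd\H{o}s} \cite{E1} and \textsc{Pruss} \cite{P}; its proof starts from the familiar size-biasing identity.

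\section{The Hereditary \textsc{Hsu-Robbins-Erd\H{o}s} Law of Large Numbers}

All functions on $(\Omega,\F,\P)$ are real-valued and measurable. A permutation of a subsequence is the same thing as a sequence of distinct indices, so the definition in \cite{BKS} reads as follows.

\begin{definition}\label{def}
\emph{The HRE Property.} The sequence $f_1,f_2,\cdots$ has the \emph{HRE property} for the function $f_\infty$, if there is an infinite set $J\subseteq\N$ such that
\begin{equation}\label{HRE}
\sum_{N\in\N}\P\bigg(\Big|\sum_{n=1}^N\big(f_{k_n}-f_\infty\big)\Big|>\eps N\bigg)<\infty\,,\qquad\forall~\eps>0
\end{equation}
holds for every sequence $k_1,k_2,\cdots$ of distinct elements of $J$.
\end{definition}

\begin{theorem}[\textsc{Berkes-Karatzas-Schachermayer} \cite{BKS}]\label{main}
Let $f_1,f_2,\cdots$ be functions on $(\Omega,\F,\P)$.

\smallskip\noindent
{\bf (i)} Let $A_1,A_2,\cdots$ be sets in $\F$ with $\P(A_n)\to1$. If $(f_n\Ind_{A_n})_{n\in\N}$ is bounded in $\Ll^2$ and $f_n\Ind_{A_n^c}\to0$ in $\Ll^1$, then a subsequence of $f_1,f_2,\cdots$ has the HRE property for some $f_\infty\in\Ll^2$.

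\smallskip\noindent
{\bf (ii)} If $f_1,f_2,\cdots$ has the HRE property for some $f_\infty\in\Ll^2$, then there are sets $A_1,A_2,\cdots$ in $\F$ with $\P(A_n)\to1$, and indices $k_1<k_2<\cdots$, such that $(f_{k_n}\Ind_{A_{k_n}})_{n\in\N}$ is bounded in $\Ll^2$ and $f_{k_n}\Ind_{A_{k_n}^c}\to0$ in $\Ll^1$.
\end{theorem}

The choice $A_n=\Omega$ gives the principal special case.

\begin{corollary}
A sequence bounded in $\Ll^2$ has the HRE property for some $f_\infty\in\Ll^2$.
\end{corollary}

We obtain part (i) from the following estimate. Its supremum stands \emph{inside} the series, so subsequences and permutations will need no separate attention.

\begin{proposition}\label{unif}
If $f_n\to0$ weakly in $\Ll^2$, there is an infinite set $J\subseteq\N$ with
\begin{equation}\label{eq:unif}
\sum_{N\in\N}~\sup_{S\subset J,\ |S|\le N}\P\bigg(\Big|\sum_{n\in S}f_n\Big|>\eps N\bigg)<\infty\,,\qquad\forall~\eps>0\,.
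\end{equation}
\end{proposition}

\section{The Proof of Proposition \ref{unif}}\label{sec:prop}

\subsection{A Fourth-Moment Selection}

\begin{lemma}\label{select}
Let $g_1,g_2,\cdots$ be uniformly bounded, with $g_n\to0$ and $g_n^2\to w$ weakly in $\Ll^2$. Fix $N\in\N$ and a number
\[
\alpha>16\,N\,\E(w^2)+3\limsup_{n\to\infty}\E(g_n^4)\,.
\]
Then every infinite $I\subseteq\N$ has an infinite subset $I'$ such that
\[
\E\Big(\sum_{n\in S}g_n\Big)^4\le2N\alpha\qquad\text{for all }S\subset I'\text{ with }|S|\le N\,.
\]
\end{lemma}

\begin{proof}
Since $4xy^3\le2x^2y^2+2y^4$, we have $(x+y)^4\le x^4+4x^3y+8x^2y^2+3y^4$. For any bounded function $T$, weak convergence and the inequality $8T^2w\le T^4/N+16Nw^2$ therefore give
\[
\limsup_{n\to\infty}\E(T+g_n)^4\le\E(T^4)+8\,\E(T^2w)+3\limsup_{n\to\infty}\E(g_n^4)<\Big(1+\frac1N\Big)\E(T^4)+\alpha\,.
\]
Hence we can pick $n_1<n_2<\cdots$ in $I$, one at a time, so that
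\[
\E(T+g_{n_j})^4\le\Big(1+\frac1N\Big)\E(T^4)+\alpha
\]
holds for each of the finitely many sums $T=\sum_{n\in R}g_n$ with $R\subseteq\{n_1,\cdots,n_{j-1}\}$, including $T=0$. Put $I'=\{n_1,n_2,\cdots\}$. Adding the terms indexed by $S$ in increasing order, we obtain
\[
\E\Big(\sum_{n\in S}g_n\Big)^4\le\alpha\sum_{i=0}^{N-1}\Big(1+\frac1N\Big)^i\le(e-1)N\alpha\,.\qedhere
\]
\end{proof}

\subsection{A Summable Sequence}

Let $f_n\to0$ weakly in $\Ll^2$. Put $B:=\sup_n\E(f_n^2)<\infty$ and $t_{n,N}:=f_n\Ind_{\{|f_n|\le N\}}$. After a diagonal extraction and relabelling, the following limits exist as $n\to\infty$, for every $N\in\N$:
\[
t_{n,N}\to u_N\quad\text{and}\quad t_{n,N}^2\to v_N\quad\text{weakly in }\Ll^2,
\]
\begin{equation}\label{bN}
\E\min\Big(|f_n|,\frac{f_n^4}{N^3}\Big)=\E\big|f_n-t_{n,N}\big|+\frac{\E(t_{n,N}^4)}{N^3}\longrightarrow b_N\,.
\end{equation}
Weak limits preserve order, so $0\le v_1\le v_2\le\cdots$ a.e. Also $\E(v_N)\le B$. Thus $v:=\lim_Nv_N$ satisfies $\E(v)\le B$. We define
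\[
\delta_N:=b_N+\E\min\Big(1,\frac{v^2}{N^2}\Big)+\frac1{N^2}\,.
\]
For real $x$ and $y\ge0$, comparison with integrals yields
\[
\sum_{N\in\N}\min\Big(|x|,\frac{x^4}{N^3}\Big)\le\int_0^\infty\min\Big(|x|,\frac{x^4}{s^3}\Big)\ud s=\frac32\,x^2,\qquad
\sum_{N\in\N}\min\Big(1,\frac{y^2}{N^2}\Big)\le2y\,.
\]
The first bound and \textsc{Fatou}'s lemma give $\sum_Nb_N\le3B/2$. With the second bound, we conclude that
\begin{equation}\label{delta}
\sum_{N\in\N}\delta_N<\infty\,.
\end{equation}

\subsection{Sums of at Most $N$ Terms}

Fix $N$, and set
\[
G:=\{v\le N\}\,,\qquad g_n:=(t_{n,N}-u_N)\Ind_G\,,\qquad r_n:=f_n-t_{n,N}+u_N\,.
\]
Then $f_n=g_n+r_n$ on $G$, and $\P(G^c)\le\delta_N$.

\smallskip\noindent$\bullet$
The function $-u_N$ is the weak limit of $f_n-t_{n,N}$. Weak lower semicontinuity of the norm and \eqref{bN} give $\E|u_N|\le b_N$. Hence $\limsup_n\E|r_n|\le2b_N$, and
\begin{equation}\label{rn}
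\E|r_n|\le2\delta_N\qquad\text{for all large }n\,.
\end{equation}

\noindent$\bullet$
In the same way $\E(u_N^4)\le N^3b_N$. Since $(x-y)^4\le8x^4+8y^4$, it follows that
\[
\limsup_{n\to\infty}\E(g_n^4)\le16N^3b_N\le16N^3\delta_N\,.
\]
Furthermore $|g_n|\le2N$, and weakly in $\Ll^2$ we have $g_n\to0$ and $g_n^2\to w:=(v_N-u_N^2)\Ind_G$. Here $0\le w\le v\Ind_G$, so $\E(w^2)<N^2\delta_N$. Lemma \ref{select} thus applies with $\alpha=64N^3\delta_N$.

\smallskip
Starting from $I_0=\N$, we use this for $N=1,2,\cdots$ in turn. We obtain infinite sets $I_1\supseteq I_2\supseteq\cdots$ such that, with $g_n,r_n$ the functions attached to $N$, the bound in \eqref{rn} holds for all $n\in I_N$, and
\[
\E\Big(\sum_{n\in S}g_n\Big)^4\le128N^4\delta_N\qquad\text{for }S\subset I_N,\ |S|\le N\,.
\]
For such $S$ and every $\eps>0$, \textsc{Markov}'s inequality gives
\begin{equation}\label{level}
\begin{split}
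\P\bigg(\Big|\sum_{n\in S}f_n\Big|>2\eps N\bigg)
&\le\P(G^c)+\P\bigg(\Big|\sum_{n\in S}g_n\Big|>\eps N\bigg)+\P\bigg(\Big|\sum_{n\in S}r_n\Big|>\eps N\bigg)\\
&\le\Big(1+\frac{128}{\eps^4}+\frac2\eps\Big)\delta_N\,.
\end{split}
\end{equation}

\subsection{Diagonalization}

Choose $n_1<n_2<\cdots$ with $n_j\in I_{j^3}$, and let $J=\{n_1,n_2,\cdots\}$. Then $n_j\in I_N$ whenever $j^3\ge N$, so at most $N^{1/3}$ elements of $J$ lie outside $I_N$.

Let $S\subset J$ with $|S|\le N$. By the triangle inequality, $\sum_{n\in S\setminus I_N}f_n$ has $\Ll^2$-norm at most $N^{1/3}\sqrt B$. We apply \textsc{\v Ceby\v sev}'s inequality to this sum, and \eqref{level} to $S\cap I_N$, to get
\[
\P\bigg(\Big|\sum_{n\in S}f_n\Big|>3\eps N\bigg)\le\Big(1+\frac{128}{\eps^4}+\frac2\eps\Big)\delta_N+\frac{B}{\eps^2N^{4/3}}\,.
\]
The right-hand side is free of $S$, and is summable in $N$ by \eqref{delta}. This proves \eqref{eq:unif}. \qed

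\section{The Proof of Theorem \ref{main}\,(i)}\label{sec:suff}

Pass to a (relabelled) subsequence along which $f_n\Ind_{A_n}$ converges weakly in $\Ll^2$ to some $f_\infty$, and for which $Z:=\sum_n|f_n|\Ind_{A_n^c}$ is integrable. Let $J$ be the set that Proposition \ref{unif} provides for the functions $h_n:=f_n\Ind_{A_n}-f_\infty$. For every finite $S\subset J$,
\[
\Big|\sum_{n\in S}(f_n-f_\infty)\Big|\le\Big|\sum_{n\in S}h_n\Big|+Z\,,
\]
and $\sum_N\P(Z>\eps N)\le\E(Z)/\eps<\infty$. So \eqref{eq:unif} holds for the functions $f_n-f_\infty$ as well. Given distinct $k_1,k_2,\cdots$ in $J$, we take $S=\{k_1,\cdots,k_N\}$ in its $N$-th term, and obtain \eqref{HRE}. \qed

\section{The Proof of Theorem \ref{main}\,(ii)}\label{sec:nec}

We relabel so that the set $J$ of Definition \ref{def} is $\N$, and write $h_n:=f_n-f_\infty$.

\subsection{The Plan}

For $K\in\N$, consider the even, convex function
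\begin{equation}\label{huber}
H_K(x):=\begin{cases}x^2,&|x|\le K,\\ 2K|x|-K^2,&|x|>K.\end{cases}
\end{equation}
It satisfies $H_K(x)\le\min(x^2,2K|x|)$ everywhere, and $H_K(x)\ge K|x|\ge K^2$ for $|x|>K$. We shall find constants $a,D\in(0,\infty)$, independent of $K$, such that
\begin{equation}\label{goal}
\text{for each }K\in\N,\qquad\E\,H_K(h_n/a)\le D\quad\text{for all large }n\,.
\end{equation}
The quadratic part of $H_K$ will then give the $\Ll^2$-bound in the theorem, and its linear part the $\Ll^1$-convergence. There are four steps: a uniform bound, an average over signs, an average over orderings, and the conclusion.

\subsubsection{Step 1}

The sequences $k=(k_1,k_2,\cdots)$ of distinct natural numbers form a closed subset $\mathcal K$ of the product $\N^\N$ of discrete spaces. Thus $\mathcal K$ is completely metrizable. By hypothesis,
\[
\Phi(k):=\sum_{N\in\N}\P\bigg(\Big|\sum_{n=1}^Nh_{k_n}\Big|>N\bigg)
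\]
is finite on $\mathcal K$. Each term depends on finitely many coordinates, so the sets $\{\Phi\le C\}$, $C\in\N$, are closed. They cover $\mathcal K$, and by \textsc{Baire}'s theorem one of them has an interior point. In other words, there are $C\in\N$ and a string $(p_1,\cdots,p_m)$ of distinct indices, such that $\Phi(k)\le C$ for every $k\in\mathcal K$ beginning with this string.

Put $p:=\max(p_1,\cdots,p_m)$, $a:=4(m+1)$ and $x_n:=h_n/a$. Take any $k,\ell\in\mathcal K$ whose entries all exceed $p$; the two sequences may share entries. Place the string in front of each, and subtract the resulting sums of $m+N$ terms. The string cancels, and $2(m+N)\le aN/2$. Therefore
\begin{equation}\label{diff}
\sum_{N\in\N}\P\bigg(\Big|\sum_{n=1}^N\big(x_{k_n}-x_{\ell_n}\big)\Big|>\frac N2\bigg)\le2C\,.
\end{equation}

\subsubsection{Step 2}

Let $\{i_1,j_1\},\cdots,\{i_L,j_L\}$ be disjoint pairs of integers larger than $p$, and put $d_r:=x_{i_r}-x_{j_r}$. Fix signs $\theta_1,\cdots,\theta_L\in\{-1,1\}$. For $r\le L$, let $(k_r,\ell_r)$ be $(i_r,j_r)$ if $\theta_r=1$, and $(j_r,i_r)$ otherwise. For $r>L$, let $k_r=\ell_r$ run through the integers larger than all those already used. Then \eqref{diff} becomes
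\begin{equation}\label{signs}
\sum_{N\in\N}\P\bigg(\Big|\sum_{r\le N\wedge L}\theta_rd_r\Big|>\frac N2\bigg)\le2C\,.
\end{equation}

Now let the signs be independent and uniform, with probability and expectation denoted by $\mathbf P,\mathbf E$. For real numbers $c_r$ with $q:=\sum c_r^2>0$, the sum $R:=\sum\theta_rc_r$ has $\mathbf E(R^2)=q$ and $\mathbf E(R^4)\le3q^2$. By the \textsc{Cauchy-Schwarz} inequality,
\[
\tfrac34\,q\le\mathbf E\big(R^2\Ind_{\{R^2>q/4\}}\big)\le\big(3q^2\,\mathbf P(R^2>q/4)\big)^{1/2}.
\]
Thus $\mathbf P(|R|>N/2)\ge3/16$ whenever $q>N^2$. We average \eqref{signs} over the signs, and use this bound at each $\omega\in\Omega$. Since $32/3\le11$, the result is
\begin{equation}\label{squares}
\sum_{N\in\N}\P\bigg(\sum_{r\le N\wedge L}d_r^2>N^2\bigg)\le11\,C\,.
\end{equation}

\subsubsection{Step 3}

The bound \eqref{squares} holds for all $L!$ orderings of the pairs. We average over these, and apply Lemma \ref{perm} at each $\omega$ to the numbers $y_r=d_r^2(\omega)$. With $Q:=d_1^2+\cdots+d_L^2$, this gives
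\[
\E\min\big(Q/L,\sqrt Q\,\big)\le1+44\,C=:D\,.
\]
Given $K$, take $L=4K^2$. Then $H_K(x)\le\min(x^2,\sqrt L\,|x|)$, while $\sum_r|d_r|\le\sqrt{LQ}$. Hence
\[
\frac1L\sum_{r=1}^LH_K(d_r)\le\min\big(Q/L,\sqrt Q\,\big)\,.
\]
Call a pair $\{i,j\}$ of integers larger than $p$ \emph{bad} if $\E\,H_K(x_i-x_j)>D$. The last two displays show that there are no $L$ disjoint bad pairs. A maximal family of disjoint bad pairs is therefore finite, and every bad pair meets one of its members. So there is an integer $n_K$ with
\begin{equation}\label{pairs}
\E\,H_K(x_i-x_j)\le D\qquad\text{for all }j>i>n_K\,.
\end{equation}

\subsubsection{Step 4}

Fix $i>n_K$. By \eqref{HRE} and the \textsc{Borel-Cantelli} lemma, $M^{-1}\sum_{j=i+1}^{i+M}x_j\to0$ a.e.\ as $M\to\infty$. \textsc{Fatou}'s lemma, convexity and \eqref{pairs} give
\[
\E\,H_K(x_i)\le\liminf_{M\to\infty}\E\,H_K\bigg(\frac1M\sum_{j=i+1}^{i+M}(x_i-x_j)\bigg)\le D\,,
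\]
which is \eqref{goal}.

Choose now $k_1<k_2<\cdots$ with $k_K>n_K$, and define $A_{k_K}:=\{|x_{k_K}|\le K\}$. For every other index $n$ of the original sequence, put $A_n:=\Omega$. From $\E\,H_K(x_{k_K})\le D$ we read off
\[
\E\big(x_{k_K}^2\Ind_{A_{k_K}}\big)\le D\,,\qquad\E\big(|x_{k_K}|\Ind_{A_{k_K}^c}\big)\le\frac DK\,,\qquad\P\big(A_{k_K}^c\big)\le\frac D{K^2}\,.
\]
In particular, $\P(A_n)\to1$. As $f_n=a\,x_n+f_\infty$ with $f_\infty\in\Ll^2$, we also obtain
\[
\big\|f_{k_K}\Ind_{A_{k_K}}\big\|_2\le a\sqrt D+\|f_\infty\|_2\,,\qquad
\big\|f_{k_K}\Ind_{A_{k_K}^c}\big\|_1\le\frac{aD+\sqrt D\,\|f_\infty\|_2}{K}\longrightarrow0\,.
\]
Theorem \ref{main}\,(ii) is proved. \qed

\begin{remark}
\emph{Subsequences Suffice.} Part (ii) remains true if \eqref{HRE} is assumed only for \emph{increasing} sequences in $J$. To see this we use \textsc{Ramsey}'s theorem \cite{R}, as in the construction of spreading models \cite{BrS}: if the $N$-element subsets of an infinite set are given finitely many colours, then some infinite subset has all its $N$-element subsets of one colour.

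Step 1 works in the closed space of increasing sequences. Step 2 then gives \eqref{squares} for pairs with $p<i_1<j_1<\cdots<i_L<j_L$, and Step 4 uses only increasing sequences. It remains to prove \eqref{pairs}, now with $D:=5+44\,C$.

If no $n_K$ exists, there is an infinite chain $i_1<j_1<i_2<j_2<\cdots$ of bad pairs. Let $L=4K^2$. By \textsc{Ramsey}'s theorem we may thin the chain so that, for each $N<L$, the probability $\P(\sum_{r\in S}d_r^2>N^2)$ varies by at most $1/L$ over the $N$-element sets $S$. Reordering its first $L$ pairs then changes the left-hand side of \eqref{squares} by at most $1$, since the terms with $N\ge L$ are unaffected. Step 3, with $11\,C+1$ in place of $11\,C$, shows that one of these pairs is not bad. This is a contradiction.
\end{remark}

\section{Appendix: An Inequality for Numbers in Random Order}\label{sec:app}

\begin{lemma}\label{perm}
Let $y_1,\cdots,y_L$ be nonnegative numbers with sum $Q$. Let $\pi$ be a uniformly distributed permutation of $\{1,\cdots,L\}$ under a probability $\mathbf P$, and put $Q_N:=\sum_{r\le N\wedge L}y_{\pi(r)}$. Then
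\[
\min\big(Q/L,\sqrt Q\,\big)\le1+4\sum_{N\in\N}\mathbf P\big(Q_N>N^2\big)\,.
\]
\end{lemma}

\begin{proof}
{\bf (I)} Suppose first that $Q\le L^2$. Let $\nu$ be the least $N\ge1$ with $Q_N\le N^2$, so that $\nu\le L$. For $N<\nu$ we have $N^2<Q_N\le Q_\nu\le\nu^2$. Consequently
\[
W:=\sum_{N<L}\frac N{Q_N}\,\Ind_{\{Q_N>N^2\}}\ge\sum_{N<\nu}\frac N{\nu^2}=\frac{\nu-1}{2\nu}\ge\frac14\,\Ind_{\{y_{\pi(1)}>1\}}\,,
\]
because $y_{\pi(1)}>1$ means $\nu\ge2$. (Terms whose indicator vanishes are read as zero.)

For $r\le N\le L$, exchanging $\pi(1)$ and $\pi(r)$ preserves both $Q_N$ and the law of $\pi$. Hence
\[
\mathbf P\big(Q_N>N^2\big)=\sum_{r=1}^N\mathbf E\Big(\frac{y_{\pi(r)}}{Q_N}\,\Ind_{\{Q_N>N^2\}}\Big)=\mathbf E\Big(y_{\pi(1)}\,\frac N{Q_N}\,\Ind_{\{Q_N>N^2\}}\Big)\,.
\]
Summing over $N<L$, we obtain
\begin{equation}\label{short}
\sum_{N<L}\mathbf P\big(Q_N>N^2\big)=\mathbf E\big(y_{\pi(1)}W\big)\ge\frac14\,\mathbf E\big(y_{\pi(1)}\Ind_{\{y_{\pi(1)}>1\}}\big)\ge\frac14\Big(\frac QL-1\Big)\,,
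\end{equation}
which proves the claim in this case.

\smallskip\noindent
{\bf (II)} Suppose now that $Q>L^2$. Multiplying every $y_r$ by $L^2/Q$ can only decrease the probabilities in question. By \eqref{short}, the terms with $N<L$ therefore contribute at least $(L-1)/4$. Each term with $L\le N<\sqrt Q$ equals $1$, and there are at least $\sqrt Q-L$ of these. The whole series is thus at least $(L-1)/4+(\sqrt Q-L)\ge(\sqrt Q-1)/4$.
\end{proof}

\end{document}
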